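\documentclass{article}
\usepackage{amssymb,amsmath}
\newcommand{\head}[1]{\begin{center}{\Large #1}\end{center}}
\newcommand{\Ot}{\widetilde O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title{On the least number of terms in a recurrence\\ for the sums of divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\head{Summarium}
{\small Euler's recurrence obtains the sum of the divisors of $n$ from about $\sqrt{8n/3}$ earlier sums. We determine how far this number can be reduced. Among all recurrences whose coefficients are at most linear in $n$ and do not grow too fast, the least possible number of terms is $(1+o(1))\sqrt n$. Up to translation and a constant factor, exactly two such recurrences with polynomially bounded coefficients have at most $\sqrt n+O(1)$ terms. Lower bounds are also proved for constant coefficients, for higher degrees, and without any condition of growth.}

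\bigskip
Let $\sigma(n)$ be the sum of the divisors of $n$. Euler proved\footnote{L. Euler, \emph{Demonstratio theorematis circa ordinem in summis divisorum observatum} (E244), Novi Comm. Acad. Sci. Petrop. \textbf{5} (1760), 75--83; translated by J. Bell.} that
\[
\sigma(n)=\sigma(n-1)+\sigma(n-2)-\sigma(n-5)-\sigma(n-7)+\sigma(n-12)+\cdots,
\]
where the numbers subtracted are pentagonal and a term $\sigma(0)$ is read as $n$. This has about $\sqrt{8n/3}$ terms. His argument, applied to Jacobi's series for $\prod(1-q^m)^3$, gives the well-known recurrence which begins $\sigma(n)=3\sigma(n-1)-5\sigma(n-3)+7\sigma(n-6)-\cdots$ and has about $\sqrt{2n}$ terms.\footnote{For the older literature see L. E. Dickson, \emph{History of the Theory of Numbers}, vol.~I, ch.~X. Recurrences with triangular numbers are compared for efficiency by J. A. Ewell, Proc. Amer. Math. Soc. \textbf{73} (1979), 169--172.} If the coefficients may be linear in $n$, then $\sqrt n$ terms suffice, by two known identities recalled in Proposition 1. Recurrences of Euler's type are still being found,\footnote{For example V. Shevelev, arXiv:0903.1743; A. D. Christopher, arXiv:2510.01277; and, for partitions, K. Gomez, K. Ono, H. Saad and A. Singh, arXiv:2411.16968, and W. Raji and H. Saad, arXiv:2607.28245.} but I know of no earlier result which says where this shortening must stop. That is the question treated here.

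A \emph{recurrence of degree at most $d$} consists of complex numbers $a_{k,\nu}$ ($k\ge0$, $0\le\nu\le d$), not all zero, and $b_n$ ($n\ge0$), such that
\begin{equation}\label{rec}
\sum_{0\le k<n}\ \sum_{\nu=0}^d a_{k,\nu}\,(n-k)^\nu\,\sigma(n-k)=b_n\qquad(n\ge0).
\end{equation}
Thus the coefficient of each $\sigma(n-k)$ is an arbitrary polynomial in $n$ of degree at most $d$. The \emph{support} $S$ is the set of $k$ for which $b_k$ or some $a_{k,\nu}$ is not zero, and the \emph{length} is
\[
\ell(N)=\#\{k\in S:\ k\le N\}.
\]
The $b_k$ must be counted, since otherwise $\sigma(n)=b_n$ would be a recurrence of one term. In Euler's recurrence they come from the terms $\sigma(0)$ and add nothing to the support.

The recurrence is \emph{moderate} if $a_{k,\nu}=O(\exp k^\theta)$ for some $0<\theta<\frac12$, and \emph{polynomially bounded} if $a_{k,\nu}=O((1+k)^C)$. By \eqref{rec} the $b_k$ then obey a bound of the same kind, after enlarging $\theta$ or $C$. To \emph{translate} a recurrence by an integer $h\ge0$ is to move $a_{k,\nu}$ and $b_k$ to the index $k+h$. This changes $\ell(N)$ by at most $h$. Throughout, $\zeta=\pi^2/6$, and $C$ denotes constants which may change from line to line.

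The idea is that every recurrence yields a series with exponents in $S$ which is exponentially small at the origin, and that a series with too few exponents cannot be so small. The second half of this principle goes back to Hirschman and Jenkins, and its sharp form for lower densities is close to the theorem of Logan and of Eremenko and Novikov on functions with a spectral gap.\footnote{I. I. Hirschman and J. A. Jenkins, \emph{On lacunary Dirichlet series}, Proc. Amer. Math. Soc. \textbf{1} (1950), 512--517; A. Eremenko and D. Novikov, \emph{Oscillation of Fourier integrals with a spectral gap}, arXiv:math/0301060, where Logan's thesis is also described.} The case of equality is settled by viewing $S$ as a system of charges nearly in equilibrium, in the manner of Stieltjes. The necessary propositions are proved in order, and the principal theorem comes last.

\head{Proposition 1}
{\em For every $n\ge1$,}
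\begin{align}
\sum_{j\in\mathbb Z,\ j^2<n}(n-5j^2)\,\sigma(n-j^2)&=
\begin{cases}n(4n-1)/3,&n=m^2,\\0,&\text{otherwise},\end{cases}\tag{A}\\
\sum_{j\ge0,\ j^2+j<n}(n-1-5j^2-5j)\,\sigma(n-j^2-j)&=
\begin{cases}n(4n+1)/6,&n=m^2+m,\\0,&\text{otherwise}.\end{cases}\tag{B}
\end{align}
{\em Both recurrences have degree $1$, are polynomially bounded, and have length $\sqrt N+O(1)$.}\footnote{These identities are not new. They express the differential equation of M. Kaneko and D. Zagier (\emph{Supersingular $j$-invariants, hypergeometric series, and Atkin's orthogonal polynomials}, 1998) in weight $\frac12$. Sums of this kind occur in Liouville's work (see Dickson) and in H. Cohen, Math. Ann. \textbf{217} (1975), 271--285.}

\head{Demonstration}
Put $q=e^{2\pi i\tau}$, $D=q\,d/dq$, $L=\sum\sigma(n)q^n$ and $E_2=1-24L$. Let
\[
K=D^2-\tfrac14E_2D+\tfrac1{16}(DE_2)=\partial_{5/2}\partial_{1/2}-\tfrac5{576}E_4,
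\]
where $\partial_w=D-wE_2/12$ is the Serre derivative; the two expressions agree because $12DE_2=E_2^2-E_4$. The pair $\theta_0=\sum_{j\in\mathbb Z}q^{j^2}$, $\theta_1=\sum_{j\in\mathbb Z}q^{(j+1/2)^2}$ transforms under $SL_2(\mathbb Z)$ in weight $\frac12$ by unitary matrices. Hence $(K\theta_0,K\theta_1)$ does so in weight $\frac92$. The leading terms cancel, so that $K\theta_0=O(q)$ and $K\theta_1=O(q^{5/4})$.

With Dedekind's $\eta$, the function $(|K\theta_0|^2+|K\theta_1|^2)/|\eta|^{18}$ is therefore invariant and subharmonic, and it tends to $0$ at the cusp. By the maximum principle it vanishes. Now $Kf=0$ reads $(DL)f-4L\,Df=\frac16D(4D-1)f$. Comparing coefficients gives (A) for $f=\theta_0$ and (B) for $f=\theta_1$.

\head{Proposition 2}
{\em For a moderate recurrence of degree at most $d$ put
\[
r_\nu(t)=\Bigl(-\frac d{dt}\Bigr)^{\nu}\Bigl(\frac\zeta{t^2}-\frac1{2t}+\frac1{24}\Bigr),\qquad
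P_k(t)=t^{d+2}\Bigl(b_k-\sum_{\nu=0}^d a_{k,\nu}r_\nu(t)\Bigr).
\]
There is a meromorphic function $\Phi$, depending linearly on the recurrence, whose poles are exactly the points $-k$ with $k\in S$, with principal parts
\[
\sum_{\nu=0}^{d+2}P_k^{(\nu)}(0)\,(z+k)^{-\nu-1}.
\]
For some $\theta<\frac12$ and every $a<4\pi$ it satisfies
\begin{align}
|\Phi(z)|&\le\exp\bigl(C(1+|z|)^\theta\bigr)\bigl(1+\operatorname{dist}(z,-S)^{-d-3}\bigr),\label{up}\\
|\Phi(z)|&\le C_a\exp\bigl(-a\sqrt{\Re z-1}\bigr)\qquad(\Re z\ge1).\label{down}
\end{align}
If the recurrence is polynomially bounded, the exponential in \eqref{up} may be replaced by $C(1+|z|)^C$, and $|\Phi(z)|\le Cz^Ce^{-4\pi\sqrt z}$ for real $z\ge1$.}

\head{Demonstration}
Let $L_\nu(t)=\sum n^\nu\sigma(n)e^{-nt}$. The transformation law of $E_2$ is
\[
L_0(t)=r_0(t)-\frac{4\pi^2}{t^2}L_0\Bigl(\frac{4\pi^2}t\Bigr),
\]
and differentiation gives
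\begin{equation}\label{mod}
L_\nu(t)=r_\nu(t)+O\bigl(t^{-2\nu-2}e^{-4\pi^2/t}\bigr)\qquad(0<t\le1).
\end{equation}
Since $r_\nu$ has a pole of exact order $\nu+2$, the functions $1,r_0,\dots,r_d$ are linearly independent. So $P_k$ is a polynomial of degree at most $d+2$, and it is nonzero exactly when $k\in S$.

Put $A_\nu=\sum a_{k,\nu}e^{-kt}$ and $B=\sum b_ke^{-kt}$. The recurrence says that $B=\sum A_\nu L_\nu$, whence
\begin{equation}\label{F}
F(t):=\sum_{k\in S}P_k(t)e^{-kt}=t^{d+2}\sum_\nu A_\nu(t)\bigl(L_\nu(t)-r_\nu(t)\bigr).
\end{equation}
For $0<t\le1$ we have
\begin{equation}\label{sum}
\sum_k\exp(k^\theta-kt)\le\exp\bigl(Ct^{-\theta/(1-\theta)}\bigr),
\end{equation}
and $\theta/(1-\theta)<1$. Thus \eqref{mod} and \eqref{F} give $|F(t)|\le C_a(1+t)^{d+2}e^{-a^2/4t}$ for all $t>0$ and $0<a<4\pi$. Define $\Phi(z)=\int_0^\infty F(t)e^{-zt}\,dt$ for $\Re z>0$. The inequality $a^2/4t+(\Re z-1)t\ge a\sqrt{\Re z-1}$ gives \eqref{down}.

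For any $t_0\in(0,1]$,
\[
\Phi(z)=\int_0^{t_0}F(t)e^{-zt}\,dt+\sum_{k\in S}e^{-(z+k)t_0}\sum_{\nu=0}^{d+2}\frac{P_k^{(\nu)}(t_0)}{(z+k)^{\nu+1}}.
\]
This continues $\Phi$ to the plane. The $k$th summand differs from $\sum_\nu P_k^{(\nu)}(0)(z+k)^{-\nu-1}$ by the entire function $\int_0^{t_0}P_k(t)e^{-(z+k)t}dt$, which identifies the principal parts. The choice $t_0=(1+|z|)^{\theta-1}$, with \eqref{sum}, gives \eqref{up}.

In the polynomially bounded case take $t_0=(1+|z|)^{-1}$ instead. In that case also $|F(t)|\le C(t^C+t^{-C})e^{-4\pi^2/t}$. For $z\ge1$ the last assertion then follows from
\[
\frac{4\pi^2}t+zt\ \ge\ 4\pi(\sqrt z-1)+\frac1{\sqrt z}\Bigl(\frac{4\pi^2}t+zt\Bigr).
\]

\head{Proposition 3}
{\em Every moderate recurrence of degree at most $d$ satisfies}
\[
\liminf_{N\to\infty}\frac{\ell(N)}{\sqrt N}\ge\frac4{d+3}.
\]

\head{Demonstration}
Translate so that $0\notin S$, and put $f(x)=\Phi(-x^2)$, where $x=u+iv$. This function is even and not identically zero. Its poles are real, and the number $n(r)$ of them in $[-r,r]$, counted with multiplicity, is at most $2(d+3)\ell(r^2)$. Put $U_r(x)=r^{-1}\log|f(rx)|$. Since $|x^2-k|\ge v^2$, the bound \eqref{up} shows that the positive part $U_r^+$ tends to $0$ in $L^1$ on bounded sets as $r\to\infty$.

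We first find the limit of $U_r$ off the real axis. For large $C$ the function $g(x)=f(x+i)\exp(-C(1-ix)^{2\theta})$ is bounded and holomorphic for $v>0$, because $2\theta<1$. Its canonical factorization gives
\[
-\log|g(x)|=\text{const}+cv+\int\frac{v\,d\mu(s)}{|x-s|^2}+\sum_{g(w)=0}\log\Bigl|\frac{x-\bar w}{x-w}\Bigr|,
\]
where $c\ge0$, $\mu\ge0$, $\int(1+s^2)^{-1}d\mu<\infty$ and $\sum\Im w/(1+|w|^2)<\infty$. Replace $x$ by $rx$, divide by $r$, and integrate over a compact subset of the open half-plane. The two kernels contribute $O(1/(r^2+s^2))$ and $O(\Im w/(r^2+|w|^2))$, so the last two terms tend to $0$ by dominated convergence. As $f$ is even, we obtain
\[
U_r\to-c|v|\quad\text{in }L^1_{\rm loc}(\mathbb C\setminus\mathbb R).
\]
By \eqref{down}, $cv\ge a\sqrt{v^2-u^2}$ for $v>|u|$ and every $a<4\pi$. Hence $c\ge4\pi$.

Now let $\alpha(u)=(1-u^{2M})^3$ on $[-1,1]$ and $\alpha=0$ elsewhere. This function is $C^2$, positive on $(-1,1)$ and convex near $\pm1$. So $\alpha''+\lambda^2\alpha\ge0$ for some $\lambda$. Take a compactly supported $C^2$ function $\beta\ge0$ with $\beta(v)=\cosh\lambda v$ near $0$, and put $\varphi=\alpha(u)\beta(v)$. Then $\Delta\varphi\ge0$ in a strip around the real axis. By Green's formula,
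\[
\iint U_r\,\Delta\varphi=\frac{2\pi}r\Bigl(\sum_{\text{zeros }w}\varphi(w/r)-\sum_{\text{poles }w}\varphi(w/r)\Bigr)\ge-\frac{2\pi\,n(r)}r.
\]
On a sufficiently thin strip $|v|\le\varepsilon$ the integrand is at most $U_r^+\Delta\varphi$, whose integral tends to $0$. Outside it we may pass to the limit. Letting $r\to\infty$ and then $\varepsilon\to0$, we get
\[
\limsup_{r\to\infty}\iint U_r\,\Delta\varphi\le-c\iint|v|\,\Delta\varphi=-2c\int\alpha.
\]
Finally $\int\alpha\to2$ as $M\to\infty$. Therefore $\liminf n(r)/r\ge2c/\pi\ge8$, which proves the proposition.

\head{Proposition 4}
{\em Let $N\ge2$. Suppose only that \eqref{rec} holds for $n\le N$ and that some $a_{0,\nu}$ is not zero. Then $\ell(N)\ge c_d\sqrt N/\log N$, where $c_d>0$ depends only on $d$.}

\head{Demonstration}
Discard all indices above $N$ and put $T=\ell(N)$. We may assume that $N$ is large and $T\le\sqrt N$. The equations \eqref{rec} with $n\le N$ and $n\notin S$ form a homogeneous system in the $(d+1)T$ unknowns $a_{k,\nu}$, $k\in S$. Its coefficients are integers of size at most $N^{d+2}$. By Cramer's rule its solutions are spanned by integer vectors with entries at most $\exp O(T\log N)$. In one of these some $a_{0,\nu}$ is not zero. We use that solution from now on, and define $b_n$ for $n\in S$ by \eqref{rec}.

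Form $P_k$ and $F=\sum_{k\in S}P_ke^{-kt}$ as before. Now $B-\sum A_\nu L_\nu$ contains only exponents above $N$. Together with \eqref{mod} this gives, for some $c=c(d)>0$,
\[
|F(t)|\le\exp\bigl(O(T\log N)-c\sqrt N\bigr)\qquad\bigl(1\le t\sqrt N\le d+4\bigr).
\]
Let $P_0$ have degree $m$ and leading coefficient $p$. Since $b_0=0$, the least $\nu$ with $a_{0,\nu}\ne0$ gives $p=-a_{0,0}/24$ or $p=\nu!\,a_{0,\nu}/2$. So $|p|\ge\frac1{24}$. If $X$ denotes the shift $t\mapsto t+1/N$, then
\[
(X-1)^m\prod_{k\in S,\ k>0}\bigl(X-e^{-k/N}\bigr)^{d+3}F=\frac{m!\,p}{N^m}\prod_{k\in S,\ k>0}\bigl(1-e^{-k/N}\bigr)^{d+3}.
\]
The right side has modulus at least $\exp(-O(T\log N))$. At $t=N^{-1/2}$ the left side uses only values of $F$ in the above range, with coefficients of total modulus at most $2^{(d+3)T}$. Hence $\sqrt N=O(T\log N)$.

\head{Proposition 5}
{\em Call a recurrence \emph{extremal} if it has degree at most $1$, is real and polynomially bounded, and satisfies $0\notin S$ and $\ell(N)\le\sqrt N+O(1)$. For such a recurrence write $S=\{k_1<k_2<\cdots\}$ and
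\[
G(z)=\prod_j\Bigl(1+\frac z{k_j}\Bigr),\qquad c_j=2\sum_{m\ne j}\frac1{k_m-k_j}.
\]
Then $k_j\sim j^2$, and $R=G^4\Phi$ is a polynomial. For large $j$ the numbers
\[
s_\nu=s_\nu(k_j)=4\sum_{m\ne j}(k_j-k_m)^{-\nu}-\sum_{R(\omega)=0}(k_j+\omega)^{-\nu}
\]
satisfy
\begin{equation}\label{force}
4\zeta^2s_1+2\zeta(s_1^2+s_2)+\tfrac16(s_1^3+3s_1s_2+2s_3)=0.
\end{equation}
Moreover $c_jk_j\ge-C$, and
\begin{align}
\frac{zG''(z)}{G(z)}&=\frac{\pi^2}4-\sum_j\frac{c_jk_j}{z+k_j},\label{ode}\\
\sum_j\frac{|c_j|k_j}{z+k_j}&=O\Bigl(\frac{\log z}{\sqrt z}\Bigr)\qquad(z\to+\infty).\label{mean}
\end{align}}

\head{Demonstration}
Proposition 3 gives $\ell(N)\sim\sqrt N$, that is, $k_j\sim j^2$. The hypothesis gives $k_j\ge(j-C)^2$ for $j>C$. For $\Re z\ge0$ the modulus of $1+z/k$ decreases with $k$. Comparison with $\prod(1+z/j^2)$ therefore yields
\[
|G(z)|\le C(1+|z|)^Ce^{\pi\Re\sqrt z}\qquad(\Re z\ge0).
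\]
By Proposition 2, the function $x^{-C}e^{-4\pi ix}\Phi(-x^2)$, for large $C$, is bounded on the line $\Im x=1$ and on the imaginary axis above it. It is of exponential type in the two quadrants so formed, and hence is bounded there by the Phragm\'en--Lindel\"of principle. Thus
\[
|\Phi(z)|\le C|z|^Ce^{-4\pi\Re\sqrt z}\qquad(\Re z\ge0,\ |z|\ge2).
\]
So the entire function $R$ grows at most polynomially in the right half-plane. Its order is at most $\frac12$, by \eqref{up} on the circles $|z|=n+\frac12$. A second use of the same principle, in the left half-plane, shows that $R$ is a polynomial.

From $G^4=R/\Phi$ we now get a lower bound for $G$ as well, so that $\log|G(z)|=\pi\Re\sqrt z+O(\log|z|)$ for large $z$ with $\Re z\ge0$. The usual estimates for the derivatives of a harmonic function, on the disc of radius $z/2$ about $z>0$, give
\begin{equation}\label{asy}
\frac{G''}G=(\log G)''+\bigl((\log G)'\bigr)^2=\frac{\pi^2}{4z}+O\Bigl(\frac{\log z}{z^{3/2}}\Bigr)\qquad(z\to+\infty).
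\end{equation}

Write the principal part of $\Phi$ at $-k$ as $\sum_{\nu=1}^4p_\nu(z+k)^{-\nu}$. Proposition 2 with $d=1$ gives
\[
p_3=a_{k,0},\qquad p_2=\tfrac12a_{k,1}-\zeta a_{k,0},\qquad p_1=-2\zeta a_{k,1}.
\]
Hence $4\zeta^2p_3+4\zeta p_2+p_1=0$. For large $j$ we have $R(-k_j)\ne0$, so $p_4\ne0$ and, for small $w$,
\[
\Phi(-k_j+w)=p_4w^{-4}\exp\sum_{\nu\ge1}\frac{s_\nu w^\nu}\nu.
\]
Expanding the exponential turns the relation among the $p_\nu$ into \eqref{force}.

The $s_\nu$ are real. Put $\Sigma=4\sum_{m\ne j}(k_j-k_m)^{-2}$, which is at least $4(j-1)/k_j^2$. The zeros of $R$ contribute $O(k_j^{-2})=o(\Sigma)$ to $s_2$ and $s_3$, and $|k_j-k_m|\ge1$. So $s_2>0$ and $|s_3|\le2s_2$ for large $j$. If $s_1\ge0$, the left side of \eqref{force} would be positive. Hence $s_1<0$. Since
\begin{equation}\label{s1}
s_1=-2c_j-\frac{\deg R}{k_j}+O(k_j^{-2}),
\end{equation}
it follows that $c_jk_j\ge-C$.

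Finally, partial fractions give
\[
\frac{G''}G=\sum_{m\ne j}\frac1{(z+k_j)(z+k_m)}=\sum_j\frac{c_j}{z+k_j};
\]
the rearrangement is allowed because $\sum_{m\ne j}|k_m-k_j|^{-1}=O(\log 2k_j)$. Multiply by $z$ and let $z\to+\infty$. As $c_j+C/k_j\ge0$, monotone convergence and \eqref{asy} show that $\sum c_j$ converges absolutely to $\pi^2/4$. This gives \eqref{ode}. Then \eqref{mean} follows from \eqref{ode} and \eqref{asy}, because $|c_j|k_j\le c_jk_j+2C$ and $\sum(z+k_j)^{-1}=O(z^{-1/2})$.

\head{Proposition 6}
{\em The support of an extremal recurrence differs by a finite set from $\{j^2+h\}$ or from $\{j^2+j+h\}$, for some integer $h$. Moreover $k_js_1(k_j)\to-1$.}

\head{Demonstration}
Put $x_j=\sqrt{k_j}$, and let
\[
y(x)=\sum_j\Bigl(\frac1{x-x_j}+\frac1{x+x_j}\Bigr)
\]
be the logarithmic derivative of $G(-x^2)$. Equation \eqref{ode} becomes
\begin{equation}\label{ric}
y'+y^2+\pi^2=E,\qquad E(x)=\frac yx+4\sum_m\frac{c_mk_m}{k_m-x^2}.
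\end{equation}

We begin by showing that the $x_j$ do not crowd together. Take $x=u+i\varepsilon$, with $u$ large and $\varepsilon=1/\log u$. Then $|k_m-x^2|\ge\varepsilon(k_m+u^2)/5u$, so by \eqref{mean} the sum in $E$ is $O(\varepsilon^{-2})$. Termwise comparison gives $|y'|\le|\Im y|/\varepsilon$. Thus \eqref{ric} implies $|y|^2=O(|y|/\varepsilon+\varepsilon^{-2})$, and so $y=O(1/\varepsilon)$. Each $x_m$ within $\varepsilon$ of $u$ contributes at least $1/2\varepsilon$ to $-\Im y$, and no term contributes negatively. Hence there are at most $C_0$ such $x_m$, for a fixed integer $C_0$. Grouping the $x_m$ into intervals of length $1/\log x_j$, we deduce
\begin{equation}\label{far}
\sum_{|x_m-x_j|>1/\log x_j}\frac1{|k_m-k_j|}=O\Bigl(\frac{\log^2j}j\Bigr).
\end{equation}

Put $g_j=k_{j+1}-k_j$, and suppose that $g_j<j/\log^3j$ for some large $j$. Let $J$ be the first index after $j$ with $g_J\ge4C_0\,g_{J-1}$. It exists and $J\le j+C_0$, for otherwise $C_0+2$ of the $x_m$ would lie in an interval of length $O(\log^{-3}j)$. Therefore $g_{J-1}=O(j/\log^3j)$. Using \eqref{far} at $J$, we find
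\[
-\frac{c_J}2=\sum_{m\ne J}\frac1{k_J-k_m}\ge\frac1{g_{J-1}}-\frac{C_0}{g_J}-O\Bigl(\frac{\log^2j}j\Bigr)\ge\frac1{2g_{J-1}}.
\]
This contradicts $c_Jk_J\ge-C$. So $g_j\ge j/\log^3j$ for all large $j$.

From now on $\Ot$ denotes a bound which holds up to a fixed power of the logarithm of the index. The separation just proved gives $s_\nu=\Ot(j^{-\nu})$ for $\nu=1,2,3$. Then \eqref{force} gives first $s_1=\Ot(j^{-2})$, and next
\begin{equation}\label{bal}
s_1=-\frac{s_2}{2\zeta}+\Ot(j^{-3}).
\end{equation}
By \eqref{s1}, $c_jk_j=\Ot(1)$.

Let $x_j<x<x_{j+1}$. In the sum $\sum|k_m-x^2|^{-1}$, all the terms except that of the $x_m$ nearest to $x$ total $\Ot(1/j)$. Since $y=2x\sum(x^2-k_m)^{-1}$, the remaining term is $\Ot((1+|y|)/j)$. It follows that
\begin{equation}\label{E}
\sum_m\frac1{|k_m-x^2|}=\Ot\Bigl(\frac{1+|y|}j\Bigr),\qquad E=\Ot\Bigl(\frac{1+|y|}j\Bigr).
\end{equation}
On this interval $y$ decreases from $+\infty$ to $-\infty$, so that $\int-y'\,dx/(y^2+\pi^2)=1$. With $d_j=x_{j+1}-x_j$, equation \eqref{ric} now gives the exact formula
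\begin{equation}\label{gap}
d_j-1=\int_{x_j}^{x_{j+1}}\frac{E\,dx}{y^2+\pi^2}.
\end{equation}
By \eqref{E}, $d_j=1+\Ot(1/j)$.

We return with this information to $s_2$. For $1\le|n|\le j/2$ we now have
\[
(k_{j+n}-k_j)^{-2}=\frac{1+\Ot(|n|/j)}{4k_jn^2},
\]
and the other terms of $s_2$ total $O(j^{-3})$. Hence $s_2=2\zeta/k_j+\Ot(j^{-3})$, and \eqref{bal} gives $s_1=-1/k_j+\Ot(j^{-3})$. This is the second assertion.

By \eqref{s1} it also gives $c_jk_j=\frac12(1-\rho)+\Ot(1/j)$, where $\rho=\deg R$. Insert this in the definition of $E$, treating $m<j/2$ and $m\ge j/2$ separately in the error and using \eqref{E}. For $x_j<x<x_{j+1}$ we obtain
\[
E=\frac{\rho\,y}{x_j}+\Ot\Bigl(\frac{1+|y|}{j^2}\Bigr).
\]
Also, by \eqref{ric} and \eqref{E},
\[
\int_{x_j}^{x_{j+1}}\frac{y\,dx}{y^2+\pi^2}=\int_{x_j}^{x_{j+1}}\frac{y\,(E-y')}{(y^2+\pi^2)^2}\,dx=\int_{-\infty}^\infty\frac{y\,dy}{(y^2+\pi^2)^2}+\Ot(1/j)=\Ot(1/j).
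\]
So \eqref{gap} improves to $d_j=1+\Ot(j^{-2})$. Consequently $g_j=2x_jd_j+d_j^2=2x_j+1+o(1)$, and $g_{j+1}-g_j\to2$. These differences are integers, so they equal $2$ from some point on. Then $k_j$ is eventually a monic quadratic polynomial in $j$ with integer coefficients, and a shift of $j$ brings it to one of the two stated forms.

\head{Proposition 7,\\or,\\the Principal Theorem}
{\em Every moderate recurrence for $\sigma$ of degree at most $1$ satisfies
\[
\ell(N)\ge(1-o(1))\sqrt N,
\]
and the constant $1$ is best possible. If the recurrence is polynomially bounded, then either it is a constant multiple of a translate of {\rm(A)} or {\rm(B)}, or else
\[
\limsup_{N\to\infty}\bigl(\ell(N)-\sqrt N\bigr)=+\infty.
\]
For degree at most $d$, every moderate recurrence has $\ell(N)\ge(4/(d+3)-o(1))\sqrt N$, and every recurrence, moderate or not, has $\ell(N)\ge c_d'\sqrt N/\log N$ for large $N$, where $c_d'>0$ depends only on $d$.}

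\medskip
Three remarks may precede the demonstration.

1. Euler's recurrence is asymptotically longer than necessary by exactly the factor $\sqrt{8/3}=1.63\ldots$. For $n=10^6$ it calls on $1632$ earlier sums, while (A) calls on $999$. For $n=10$, (A) reads $10\,\sigma(10)=2\bigl(-5\sigma(9)+10\sigma(6)+35\sigma(1)\bigr)=180$.

2. For moderate recurrences with constant coefficients, the best value of $\liminf\ell(N)/\sqrt N$ lies between $\frac43$ and the value $\sqrt2$ of the triangular recurrence. So these recurrences are all longer than (A). None improves on Euler's by a factor greater than $\sqrt{3/2}$, or on the triangular one by a factor greater than $1.061$.

3. The theorem is sharp for $d=1$. I expect the best constant to be $\sqrt2$ for $d=0$ and $1$ for every $d\ge2$, but I have not proved either statement. Nor have I removed the logarithm for recurrences which are not moderate.

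\head{Demonstration}
The lower bounds are Propositions 3 and 4, the latter being applied after the first nonzero coefficient is moved to the index $0$. Proposition 1 shows that the constant $1$ is attained. It remains to identify a polynomially bounded recurrence of degree at most $1$ with $\ell(N)\le\sqrt N+O(1)$.

Suppose first that it is real. After a translation it is extremal, and after a further one we may assume $h\ge1$ in Proposition 6. Let $\Phi_0$ belong to the translate by $h$ of (A) or (B), whichever has the same support up to a finite set. This translate is also extremal. The two products $G$ differ by a rational factor, so Proposition 5 gives $\Phi=Q\Phi_0$ with $Q$ rational.

Let $Q(z)\sim\gamma z^\kappa$ at infinity, with $\gamma\ne0$. The number $s_1(k)$ is the logarithmic derivative of $(z+k)^4\Phi(z)$ at $z=-k$. For large $k\in S$, its values for $\Phi$ and for $\Phi_0$ therefore differ by
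\[
\frac{Q'(-k)}{Q(-k)}=-\frac\kappa k+O(k^{-2}).
\]
Both values are $-1/k+o(1/k)$ by Proposition 6. Hence $\kappa=0$.

Now subtract from the given recurrence $\gamma$ times the translate of (A) or (B). If the difference did not vanish, it would be an extremal recurrence whose transform is $(Q-\gamma)\Phi_0$. The argument just given would then show that $Q-\gamma$ has a nonzero limit at infinity, which is false. So the difference vanishes.

If the recurrence is complex, each of its real and imaginary parts is either zero or a real recurrence with no larger support. So each is a multiple of a translate of (A) or (B). Two different such translates have only finitely many indices in common, and together they would give $\ell(N)\sim2\sqrt N$. Both parts are therefore multiples of the same translate, and the theorem is proved.

\end{document}
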